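\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cU{{\cal U}}
\def\cS{{\cal S}}
\def\cO{{\cal O}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\Sc{S\!c}
\def\gr{\mathop{\rm gr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\def\proof{\noindent{\bf Proof:} }
\def\refname{On the literature}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{center}
{\LARGE\sf On Casimir's Ghost and the Singularities\\[2mm]
of Enveloping Superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leading symbol of the square of Casimir's ghost is the determinant
$\Delta$ of the anticommutators of the fermionic generators. This
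determinant is defined for every finite dimensional Lie superalgebra $\g$.
We prove that $\cU(\g)$ is a maximal order if and only if $\Delta$ is nonzero
and squarefree. The proof rests on a Jacobian criterion valid in every
codimension: the localization of $\cU(\g)$ along an irreducible cone in
$\g_0^*$ has finite global dimension exactly when no nonzero odd element of
square zero fixes the generic point of the cone.
\end{abstract}

\section{On a determinant}

Arnaudon, Bauer and Frappat \cite{ABF} and Musson \cite{Mu} found in
$\cU(osp(1|2n))$ a square root $\Sc$ of a Casimir operator, now called the
ghost. Gorelik \cite{Go} constructed a ghost $T$ for every Lie superalgebra
whose even part acts trivially on the top exterior power of its odd part.
The other good properties of $osp(1|2n)$ do not generalize in this way.
Already $\cU(gl(1|1))$ has infinite global dimension and a centre which is not
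noetherian, its atypical representations behaving like singular points.

Of a commutative ring one would ask where its singular points are, and whether
it is normal. We answer both questions for the enveloping algebra of an
arbitrary finite dimensional complex Lie superalgebra $\g=\g_0\oplus\g_1$.
The singular locus is the cone
\begin{equation}
  \Sigma=\{\lambda\in\g_0^* \;:\; \lambda([y,\g_1])=0 \mbox{ for some }
  0\neq y\in\g_1 \mbox{ with } [y,y]=0\}
  \label{eq:Sigma}
\end{equation}
(Theorem \ref{th:jac}). The noncommutative form of normality is the property
of being a maximal order. It holds if and only if the polynomial
\begin{equation}
  \Delta=\det\big([y_a,y_b]\big)_{1\le a,b\le N}\in S(\g_0),
  \qquad y_1,\dots,y_N \mbox{ a basis of } \g_1,
  \label{eq:Delta}
\end{equation}
is nonzero and has no multiple factor (Theorem \ref{th:max}). When
$\Delta\ne0$ and the ghost exists, an equivalent condition is that the ghost
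generates a semiprime ideal.

The closest earlier results are the following. B{\o}gvad \cite{Bo} and Aubry
and Lemaire \cite{AL} related finite global dimension, and the absence of zero
divisors, to the absence of odd elements of square zero. This is the case
$\Sigma=\emptyset$. Bell \cite{Be} introduced $\Delta$ and showed that
$\cU(\g)$ is prime if $\Delta\neq0$. Enveloping algebras of Lie algebras are
maximal orders by a theorem of Chamarie (see \cite[5.1.6]{MR}), and Stafford's
theorem \cite{St} covers the case $\Sigma=\emptyset$. Andruskiewitsch and
Brown \cite{AB} have asked for conditions under which a prime noetherian Hopf
algebra is a maximal order, comparing Lie superalgebras with
polycyclic-by-finite groups, for which a criterion is known. We obtain one for
$\cU(\g)\rtimes\ZZ_2$ when $N$ is even.

In each theorem, one implication lifts a property from a Clifford algebra to
$\cU(\g)$, by standard methods. The substance lies in the converse, which says
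that quantization does not smooth out any singularity. This is false for
filtered deformations in general: the smooth curve $y^2=z(z-1)$ is a filtered
deformation of $y^2=z^2$.

After the notations below, section \ref{sect:loc} introduces the local rings
of $\cU(\g)$, and section \ref{sect:jac} decides which of them are regular. In
section \ref{sect:ghost} we adapt the construction of the ghost to
superalgebras which do not have one. It serves in section \ref{sect:mult} to
attach a singular two-sided ideal to each multiple factor of $\Delta$. Maximal
orders are the subject of section \ref{sect:max}.

\vspace{.5cm}

Put $\cU=\cU(\g)$, $\cU_0=\cU(\g_0)$, $S=S(\g_0)=\CC[\g_0^*]$ and
$d=\dim\g_0$. We write $[\,,]$ for the superbracket. Ideals and modules are
not assumed to be $\ZZ_2$-graded, and a subscript $K$ denotes extension of
scalars from $\CC$ to a field $K$.

Following Bell, we filter $\cU$ by giving degree $2$ to $\g_0$ and degree $1$
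to $\g_1$. Then $C=\gr\cU$ is the Clifford algebra over $S$ of the symmetric
form $B=([y_a,y_b])$. It is free of rank $2^N$ over $S$. For a finitely
generated module $M$ over $\cU$ or $\cU_0$, let $V(M)\subset\g_0^*$ be the
support of the $S$-module $\gr M$, for any good filtration. Its dimension is
the Gelfand--Kirillov dimension of $M$.

We shall use two classical facts. For a finitely generated $\cU_0$-module
$M\ne0$, the groups $\Ext^i_{\cU_0}(M,\cU_0)$ vanish for $i>d$, and the first
nonzero one has $i={\rm codim}\,V(M)$ \cite{Bj}. Moreover
$\Hom_{\cU_0}(\cU,\cU_0)\simeq\cU$ as left $\cU$-modules \cite{BF}. For a
finitely generated $\cU$-module $M\neq0$ we therefore have
\begin{equation}
  \begin{array}{c}
  \min\{i:\Ext^i_\cU(M,\cU)\neq0\}={\rm codim}\,V(M),\\[1mm]
  \Ext^i_\cU(M,\cU)=0\quad\mbox{for } i>d .
  \end{array}
  \label{eq:CM}
\end{equation}

\section{On local rings\label{sect:loc}}

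Let $\p$ be a homogeneous prime ideal of $S$ and $V(\p)$ the corresponding
irreducible cone. We set
\[
  \cS_\p=\{s\in\cU_0\setminus\{0\} \;:\; \gr s\notin\p\},
\]
and we denote by $C[\p]$ the ring obtained from $C$ by inverting the
homogeneous elements of $S\setminus\p$. The next proposition is an elementary
form of algebraic microlocalization \cite{AVV}.

\begin{prop}\label{prop:loc}
i) $\cS_\p$ is a left and right Ore set of regular elements of $\cU$. The
filtration extends to the noetherian ring $\cU_\p=\cS_\p^{-1}\cU$, and
$\gr\cU_\p=C[\p]$.

ii) Let $M$ be a finitely generated $\cU$-module. Then
$M_\p=\cS_\p^{-1}M$ is zero if and only if $V(\p)\not\subset V(M)$. If $V(\p)$
is an irreducible component of $V(M)$, then $M_\p$ has finite length.

iii) An endomorphism of a filtered free $\cU_\p$-module of finite rank, equal
to the identity plus terms of negative degree, is invertible.
\end{prop}

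\proof
An element $m$ of a $\cU_0$-module is killed by an element of $\cS_\p$ if and
only if $\gr{\rm Ann}(m)\not\subset\p$, that is,
$V(\p)\not\subset V(\cU_0m)$. Hence a finitely generated $\cU_0$-module $M$ is
$\cS_\p$-torsion if and only if $V(\p)\not\subset V(M)$. This applies to
$M=\cU/\cU s$ for $s\in\cS_\p$, since $\gr s$ kills $\gr M$, and gives the
left Ore condition. The right one is symmetric. As $\gr s$ is central and
regular in $C$, the element $s$ is regular, and the rule
$\deg(s^{-1}u)=\deg u-\deg s$ defines a filtration with graded ring $C[\p]$.
We have proved {\em i)} and the first half of {\em ii)}.

If $V(\p)$ is a component of $V(M)$, the multiplicity along $V(\p)$ is finite
and additive on the subquotients of $M$, and it vanishes only on the torsion
ones. It therefore bounds the length of $M_\p$.

Let $\theta$ be an $r\times r$ matrix as in {\em iii)}, and choose
$s\in\cS_\p$ such that $s\theta$ has entries in $\cU$. The quotient of $\cU^r$
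by the rows of $s\theta$ has a graded module killed by $\gr s$, so it is
torsion. Thus $\theta$ is surjective, hence bijective.
\qed

We recall that, in a noetherian Ore localization, an ideal $J$ of $\cU$
generates a two-sided ideal $J\cU_\p=\cU_\p J$, and that contraction is a
bijection from the prime ideals of $\cU_\p$ to those of $\cU$ which do not
meet $\cS_\p$ \cite[2.1.16]{MR}. For a prime ideal $P$ of $\cU$, let
$Q(\cU/P)$ be the Goldie quotient ring. Whenever $\cU_\p/P\cU_\p$ is nonzero
and artinian, it equals $Q(\cU/P)$. We call $P$ {\em singular} if $Q(\cU/P)$
has infinite flat dimension as a left $\cU$-module. For commutative rings this
is the usual notion.

For $\p=(0)$ we write $Q=\cU_\p$. This ring is finite dimensional over the
skew field of $\cU_0$, so it is the artinian quotient ring of $\cU$.

\section{On a Jacobian criterion\label{sect:jac}}

The cone $\Sigma$ is closed, being the projection of a closed subset of
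$\g_0^*\times{\mathbb P}(\g_1)$. Let $\lambda_\p$ be the generic point of
$V(\p)$, with values in the field of fractions $\kappa(\p)$ of $S/\p$. Then
$V(\p)\subset\Sigma$ if and only if, for some finite extension $K$ of
$\kappa(\p)$, there is an element $y$ with
\begin{equation}
  0\neq y\in(\g_1)_K,\qquad [y,y]=0,\qquad \lambda_\p([y,\g_1])=0 .
  \label{eq:y}
\end{equation}

\begin{prop}\label{prop:reg}
If $V(\p)\not\subset\Sigma$, then $\cU_\p$ has finite global dimension.
\end{prop}

\proof
Choose a complex point $\lambda\in V(\p)\setminus\Sigma$. We first show that
the localization $C_\lambda$ of $C$ at $\lambda$ has finite global dimension.
This ring is finite over a central noetherian local ring. It is therefore
enough to show that $\Ext^i_C(M,M')=0$ for large $i$ when $M$, $M'$ are finite
dimensional modules on which $\g_0$ acts by $\lambda$. Adding to each module
its twist by the parity automorphism, we may assume that both are
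$\ZZ_2$-graded.

Now $C$ is the enveloping algebra of the superalgebra which has the odd
bracket of $\g$ and in which $\g_0$ is central. Hence $\Ext_C(M,M')$ is the
cohomology of the Chevalley--Eilenberg complex
\[
  \CC[\g_1]\otimes\textstyle\bigwedge\g_0^*\otimes\Hom_\CC(M,M').
\]
This is a free $\CC[\g_1]$-module of finite rank, with a
$\CC[\g_1]$-linear differential. Its fibre at $y\in\g_1$ is the tensor product
of two complexes. The first is $\bigwedge\g_0^*$, with the interior product by
$\pm\frac12[y,y]$. It is acyclic if $[y,y]\neq0$. The second is
$\Hom_\CC(M,M')$, with the differential $\ad y$. It is acyclic if
$\lambda([y,y'])=1$ for some $y'\in\g_1$, because left multiplication by $y'$
is then a contracting homotopy. Since $\lambda\notin\Sigma$, all the fibres at
$y\neq0$ are acyclic. By Nakayama's lemma the cohomology is supported at the
origin, so it is finite dimensional. Thus $C_\lambda$ has a finite global
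dimension $m$.

Let now $M$ be any finitely generated $\cU$-module. Take a resolution
$(F_\bullet,\partial)$ of $M$ by filtered free modules of finite rank such
that $\gr F_\bullet$ resolves $\gr M$, and let $Z_i$ be the $i$-th syzygy of
$\gr M$. For $i\geq m$ the sequence
\[
  0\to Z_{i+1}\to\gr F_i\to Z_i\to0
\]
splits at $\lambda$. The annihilator in $S$ of its extension class is a
homogeneous ideal which is not contained in $\p$. Hence the sequence splits
over $C[\p]$, by maps of degree zero. We get a homotopy which contracts the
localization of $\gr F_\bullet$ in homological degrees $i>m$.

Lift this homotopy to maps $h$ over $\cU_\p$. By Proposition \ref{prop:loc},
$\theta=\partial h+h\partial$ is invertible on $(F_i)_\p$ for $i>m$, and it
commutes with $\partial$. Let $X$ be a right $\cU_\p$-module and $z$ a cycle
in $X\otimes_\cU F_i$, with $i>m$. Then $\theta z=\partial hz$, so that
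$z=\partial\theta^{-1}hz$. Therefore $M_\p$ has flat dimension at most $m$.
Every finitely generated $\cU_\p$-module is of the form $M_\p$, which
concludes the proof.
\qed

Let $y$ be an element of square zero in a ring. A {\em contraction} of $y$ is
an element $b$ such that
\begin{equation}
  yb+by=1 .
  \label{eq:contr}
\end{equation}
The converse of Proposition \ref{prop:reg} comes from the next two
propositions. The first shows that regularity produces a contraction, and the
second that none exists along $\Sigma$.

\begin{prop}\label{prop:exists}
Let $\cU\to A$ be a homomorphism to a noetherian algebra of finite global
dimension, and assume that $A$ has finite flat dimension as a left
$\cU$-module. Let $K$ be a finitely generated field extension of $\CC$, and
let $0\neq y\in(\g_1)_K$ satisfy $[y,y]=0$. Then $y$ has a contraction in
$A_K$.
\end{prop}

\proof
By the Poincar\'e--Birkhoff--Witt theorem, $\cU_K$ is free over
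$K[y]/(y^2)$. So $A_K$ has finite flat dimension over $K[y]/(y^2)$, hence is
free over it. This means that the sequence of right $A_K$-modules
\[
  0\to yA_K\to A_K\stackrel{y\,\cdot}{\longrightarrow}yA_K\to0
\]
is exact. The ring $A_K$ has finite global dimension, since it is obtained
from $A$ by a polynomial extension, a central localization and a separable
extension of scalars. Being its own syzygy, $yA_K$ is projective, and it is
then a direct summand of $A_K$. So $y=ycy$ for some $c$. Since $y(1-cy)=0$, we
have $1-cy=yc'$ for some $c'$, and then $yc'y=y$. The element $b=cyc'$
satisfies $yb+by=yc'+cy=1$.
\qed

\begin{prop}\label{prop:none}
If $y$ satisfies (\ref{eq:y}), it has no contraction in $(\cU_\p)_K$.
\end{prop}

\proof
The idea is that the adjoint action receives no quantum correction. Duflo and
Serganova \cite{DS} use this to compute the cohomology of $\ad y$ on $\cU$. To
allow for denominators, we expand the product of $\cU$ in differential
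operators, as in \cite{Gu}.

Identify $\cU_K$ with $S(\g)_K$ by supersymmetrization. This is an isomorphism
of coalgebras and of $\g$-modules for the adjoint actions. For homogeneous
$x\in\g_K$, the operators
\[
  L_x(u)=xu,\qquad R_x(u)=(-1)^{|x||u|}ux
\]
are coderivations, and $L_x-R_x$ is the derivation $\ad x$ of $S(\g)_K$. A
coderivation of $S(\g)$ is determined by its components $S^k(\g)\to\g$. The
$k$-th component acts as a differential operator of order $k$ with linear
coefficients, and changes the polynomial degree by $1-k$. We thus have
\[
  L_x=\sum_{k\geq0}L_{x,k},\qquad R_x=\sum_{k\geq0}R_{x,k},
\]
where $L_{x,0}=R_{x,0}$ is the multiplication by $x$ in $S(\g)_K$. Conjugation
by the rescaling $x\mapsto x/\hbar$ turns these operators into
\begin{equation}
  L^\hbar_x=\sum_k\hbar^{k-1}L_{x,k},\qquad
  R^\hbar_x=\sum_k\hbar^{k-1}R_{x,k},\qquad
  L^\hbar_x-R^\hbar_x=\ad x .
  \label{eq:LR}
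\end{equation}

Extend $\lambda_\p$ by zero on $\g_1$, and let $\cO$ be the local ring of
$S(\g)_K$ at this point. Differential operators extend uniquely to $\cO$. At
each order in $\hbar$, the relations between the operators (\ref{eq:LR}) are
finite identities between differential operators, so they remain true on
$\cO$. Hence $\cO((\hbar))$ is a $\cU_K$-bimodule, and $u\cdot1=1\cdot u$ for
all $u\in\cU_K$.

An element $s\in\cS_\p$ of polynomial degree $r$ acts on either side as
$\hbar^{-r}(\gr s+O(\hbar))$. Since $(\gr s)(\lambda_\p)\neq0$, both actions
are bijective. Therefore $\cO((\hbar))$ is a $(\cU_\p)_K$-bimodule. The
identity $u\cdot1=1\cdot u$ is preserved by products and inverses, so it holds
for all $u\in(\cU_\p)_K$.

Suppose that $b$ is a contraction of $y$. Replacing $b$ by its odd component,
we may assume that $f=b\cdot1$ is odd. Then
\[
  1=(yb+by)\cdot1=y\cdot f+f\cdot y=(\ad y)f .
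\]
By (\ref{eq:y}) we have $\lambda_\p([y,\g])=0$, so the vector field $\ad y$
vanishes at $\lambda_\p$. Evaluating the last equation at this point gives
$1=0$ in $K((\hbar))$, which is absurd.
\qed

\begin{theo}\label{th:jac}
Let $\g$ be a finite dimensional complex Lie superalgebra and $\p$ a
homogeneous prime ideal of $S(\g_0)$. Then $\cU_\p$ has finite global
dimension if and only if $V(\p)\not\subset\Sigma$.
\end{theo}

\proof
One implication is Proposition \ref{prop:reg}. If $V(\p)\subset\Sigma$, choose
$y$ as in (\ref{eq:y}). If $\cU_\p$ had finite global dimension, Proposition
\ref{prop:exists} would apply to the flat extension $A=\cU_\p$, in
contradiction with Proposition \ref{prop:none}.
\qed

\noindent{\bf Corollary 1:} {\em Every singular prime ideal $P$ satisfies
$V(\cU/P)\subset\Sigma$. If $\Sigma\neq\emptyset$, the bounded derived
category of finitely generated $\cU$-modules is not generated, as a thick
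subcategory, by $\cU$ and the modules of Gelfand--Kirillov dimension less than
$\dim\Sigma$.}

\medskip
\proof
If $V(\p)$ is a component of $V(\cU/P)$ which is not contained in $\Sigma$,
then $Q(\cU/P)=\cU_\p/P\cU_\p$ has finite flat dimension over $\cU_\p$, hence
over $\cU$.

For the second statement, let $V(\p)$ be a component of $\Sigma$ of maximal
dimension. Localization at $\p$ kills the modules of smaller dimension. If the
statement were false, every finitely generated $\cU_\p$-module would thus have
finite projective dimension. This dimension would be at most $d$ by
(\ref{eq:CM}), contrary to Theorem \ref{th:jac}.
\qed

\section{On a substitute for the ghost\label{sect:ghost}}

Theorem \ref{th:jac} does not yet produce any singular ideal, since a simple
noetherian ring may have infinite global dimension. The passage to two-sided
ideals is the role of the ghost.

In this section we assume $\Delta\neq0$. The algebra
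$C\otimes_S{\rm Frac}\,S$ is then simple. Indeed it is central simple for even
$N$, and for odd $N$ its centre is a field, because a polynomial of odd degree
is not a square. Hence $C$ and $\cU$ are prime, and $Q$ is simple \cite{Be}.

Let $\chi(x)$ be the trace of $x\in\g_0$ acting on $\g_1$. Consider the
$\g$-module
\[
  E=\cU\otimes_{\cU_0}\CC_{-\chi}.
\]
It has a basis of ordered monomials $y_I\otimes1$, with
$I\subset\{1,\dots,N\}$. Let $\iota(e)$ be the coefficient of
$y_1\cdots y_N\otimes1$ in $e\in E$. By the choice of the weight $-\chi$, the
form $\iota$ is $\g_0$-invariant. So $e\mapsto(u\mapsto\iota(ue))$ is a
$\cU$-linear map $E\to\Hom_{\cU_0}(\cU,\CC)$. For $|I|+|I'|\leq N$, the number
$\iota(y_Iy_{I'}\otimes1)$ is $\pm1$ if $I$ and $I'$ are complementary, and
zero otherwise. By triangularity our map is bijective. The inverse image of
the augmentation is an invariant vector of parity $N$,
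\begin{equation}
  v=y_1\cdots y_N\otimes1+\sum_{|I|<N}c_I\,y_I\otimes1,\qquad c_I\in\CC .
  \label{eq:v}
\end{equation}
This construction is Gorelik's \cite{Go} when $\chi=0$, and a case of the
Frobenius property \cite{BF} in general.

If $0\neq y\in(\g_1)_K$ has square zero, then $E_K$ is free over $K[y]/(y^2)$,
as one sees from a basis of $(\g_1)_K$ beginning with $y$. Since $yv=0$, it
follows that
\begin{equation}
  v\in yE_K .
  \label{eq:vy}
\end{equation}

We also need the antisymmetric product and its symbol,
\[
  \tau=\frac1{N!}\sum_{s\in{\mathfrak S}_N}\varepsilon(s)\,
  y_{s(1)}\cdots y_{s(N)}\in\cU,\qquad t=\gr\tau\in C .
\]
In an orthogonal basis one finds $t^2=\pm2^{-N}\Delta$.

When $\chi=0$, the nonstandard action
$y\triangleright u=yu+(-1)^{|u|}uy$ of \cite{ABF} gives a $\g$-module map
$E\to\cU$ with $1\otimes1\mapsto1$. The image of $v$ is the ghost $T$. It
commutes with $\g_0$ and satisfies $yT=-(-1)^NTy$ for $y\in\g_1$. Its symbol
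is $2^Nt$, so that $T$ is regular and $T^2$ has a symbol proportional to
$\Delta$. For general $\chi$ we let $v$ act on a fraction instead.

\begin{prop}\label{prop:ghost}
Let $0\neq y\in(\g_1)_K$ satisfy $[y,y]=0$. There exist a contraction
$b_0\in Q_K$ of $y$ and a nonzero two-sided ideal $J$ of $\cU$ such that
\begin{equation}
  b_0\,J\subset\cU_K .
  \label{eq:bJ}
\end{equation}
If $\chi=0$, one can take $J=T\cU$.
\end{prop}

\proof
If $\chi=0$, then (\ref{eq:vy}) gives $T=y\triangleright w$, with $w\in\cU_K$
of parity $N-1$. The element $b_0=wT^{-1}$ has the required properties.

In general, let $Q'$ be the set of $q\in Q$ such that $qJ\subset\cU$ for some
nonzero ideal $J$. Since $\cU$ is prime, $Q'$ is a $\ZZ_2$-graded subring of
$Q$. It contains $\cU$ and the centre of $Q$. It is enough to find a
contraction of $y$ in $Q'_K$.

Let $\delta\in\cU_0$ be the symmetrization of $\Delta$. For $x\in\g_0$ we have
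\[
  [x,\tau]=\chi(x)\tau,\qquad [x,\delta]=2\chi(x)\delta .
\]
In particular $\delta\cU_0=\cU_0\delta$, so that $\cU/\delta\cU$ is a
$(\cU_0,\cU)$-bimodule. It is generated on the left by the classes of the
$y_I$. Its right annihilator $J_1$ is therefore the intersection of their
right annihilators. By the Ore condition, each of these contains a nonzero
element of the Ore domain $\cU_0$, whence $J_1\neq0$. As
$J_1\subset\delta\cU$, we obtain $\delta^{-1}\in Q'$.

The element $c=\tau\delta^{-1}\in Q'$ has weight $-\chi$. It defines a map
$E\to Q'$, $1\otimes1\mapsto c$, which is equivariant for the {\em ordinary}
adjoint action. The image of $v$ is an even central element
\[
  z=(\ad y_1)\cdots(\ad y_N)\,c+\sum_{|I|<N}c_I\,(\ad y_I)\,c .
\]
Since $c$ has degree $-N$, the second sum has negative degree. On antisymmetric
products in $C$, the operator $\ad y_a$ acts as the interior product by
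$B(y_a,\cdot)$. The symbol of $z$ in degree zero is thus
\[
  \Delta^{-1}(\ad y_1)\cdots(\ad y_N)\,t=\pm1 .
\]
Hence $z\neq0$, and $z$ has a central inverse, which lies in $Q'$. By
(\ref{eq:vy}), $z=yb+by$ for some odd $b\in Q'_K$. We take $b_0=bz^{-1}$.
\qed

\section{On multiple factors\label{sect:mult}}

\begin{prop}\label{prop:geom}
One has $\Sigma=\g_0^*$ if and only if $\Delta=0$. If $\Delta\neq0$ and
$p\in S$ is an irreducible homogeneous polynomial, then $V(p)\subset\Sigma$ if
and only if $p^2$ divides $\Delta$.
\end{prop}

\proof
For $w,w'\in\g_1\otimes{\rm Frac}\,S$, we distinguish the bracket
$[w,w']\in\g_0\otimes{\rm Frac}\,S$ from the function
$B(w,w')\in{\rm Frac}\,S$. Differentiation in a constant direction
$\mu\in\g_0^*$ gives
\begin{equation}
  \partial_\mu\big(B(w,w')\big)
  =\mu([w,w'])+B(\partial_\mu w,w')+B(w,\partial_\mu w').
  \label{eq:diff}
\end{equation}
If $\Delta=0$, take $w=w'\neq0$ in the kernel of $B$. Then (\ref{eq:diff})
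gives $[w,w]=0$, which is (\ref{eq:y}) for $\p=(0)$. The converse is clear,
since $\Delta$ vanishes on $\Sigma$.

Assume $\Delta\neq0$. Over the discrete valuation ring $R$ of $S$ at $p$, the
form $B$ has an orthogonal basis $w_1,\dots,w_N$, with
\begin{equation}
  B(w_i,w_i)=u_i\,p^{a_i},\qquad u_i\in R^\times .
  \label{eq:diag}
\end{equation}
The multiplicity of $p$ in $\Delta$ is $\sum a_i$. Modulo $p$, the kernel of
$B$ is spanned by the $w_i$ with $a_i\geq1$. For these vectors, (\ref{eq:diff})
gives
\[
  [w_i,w_j]\equiv
  \begin{cases} u_i\,dp & \mbox{if } i=j \mbox{ and } a_i=1,\\
  0 & \mbox{otherwise}\end{cases}
  \pmod p ,
\]
and $dp\not\equiv0\pmod p$. So the kernel contains a nonzero vector of square
zero, over some finite extension of $R/pR$, if and only if some $a_i$ is at
least $2$ or two of them are equal to $1$.
\qed

\begin{prop}\label{prop:prime}
Assume that $\Delta\neq0$ and that $p^2$ divides $\Delta$, with $p$
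irreducible. Put $\p=(p)$ and $A=\cU_\p$. Choose $y$ as in (\ref{eq:y}) and
$J$ as in Proposition \ref{prop:ghost}. Then $A/JA$ is artinian, and $A$ has a
maximal ideal $\m\supset JA$ such that $A/\m$ has infinite flat dimension over
$\cU$. Consequently $P=\m\cap\cU$ is a nonzero singular prime ideal, and
$V(p)\subset V(\cU/P)$.
\end{prop}

\proof
As $Q$ is simple, we have $JQ=Q$, so $V(\cU/J)\neq\g_0^*$. The hypersurface
$V(p)$ is therefore either a component of $V(\cU/J)$ or not contained in it.
By Proposition \ref{prop:loc}, $A/JA$ is artinian. Hence $JA$ contains a
product $\m_1\cdots\m_r$ of maximal ideals $\m_i\supset JA$, with $r=0$ if
$JA=A$.

Suppose that all the $A/\m_i$ have finite flat dimension over $\cU$. These
rings are simple artinian, so Proposition \ref{prop:exists} provides
$b_i\in A_K$ such that
\[
  a_i=1-yb_i-b_iy\in(\m_i)_K .
\]
Let $\cB=\{yb+by:b\in A_K\}$. Since $y^2=0$, the elements of $\cB$ commute
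with $y$. For any $a$ commuting with $y$, we have
\begin{equation}
  (yb+by)\,a=y(ba)+(ba)y .
  \label{eq:ideal}
\end{equation}
Thus $\cB$ is a right ideal of the commutant of $y$, and the product
$a=a_1\cdots a_r$ satisfies $1-a\in\cB$.

On the other hand $a\in(JA)_K$, so that $b_0a\in A_K$ by (\ref{eq:bJ}).
Equation (\ref{eq:ideal}) with $b=b_0$ now shows that $a\in\cB$. Hence
$1\in\cB$, contrary to Proposition \ref{prop:none}.

So one of the $\m_i$ is the required ideal $\m$. We have
$Q(\cU/P)=A/\m\neq0$, and the last assertion follows from Proposition
\ref{prop:loc}.
\qed

We have not proved the analogue of this proposition for the components of
$\Sigma$ of higher codimension. For these we have only Theorem \ref{th:jac}
and Corollary~1.

\section{On maximal orders\label{sect:max}}

\subsection{On the criterion}

A prime noetherian ring $R$ is a {\em maximal order} if every element $q$ of
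its Goldie quotient ring such that $qI\subset I$ or $Iq\subset I$, for some
nonzero ideal $I$, belongs to $R$. A commutative noetherian domain is a
maximal order exactly when it is normal.

\begin{theo}\label{th:max}
For a finite dimensional complex Lie superalgebra $\g$, the following
conditions are equivalent:

i) $\Delta$ is nonzero and squarefree;

ii) $\cU(\g)$ is a maximal order;

iii) $\cU(\g)$ has no singular prime ideal $P$ with
$\dim V(\cU/P)\geq\dim\g_0-1$.

\noindent If $\Delta\neq0$ and $\g_0$ acts trivially on $\bigwedge^N\g_1$,
they are also equivalent to:

iv) the ghost $T$ generates a semiprime ideal.
\end{theo}

\proof
We first derive the other conditions from {\em i)}. By Proposition
\ref{prop:geom}, $\Sigma$ has no component of codimension at most one, so
Corollary 1 gives {\em iii)}.

Next we show that $C$ is a maximal order. An order which is free over a
noetherian normal domain is maximal if it is so at every prime of height one
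\cite{AG}. Let $R$ be the local ring of $S$ at an irreducible polynomial $p$,
and put $C_R=C\otimes_SR$. If $p$ does not divide $\Delta$, then $C_R$ is an
Azumaya algebra over a centre which is \'etale over $R$, so it is maximal.

If $p$ divides $\Delta$, we can take $a_N=1$ and all other $a_i=0$ in
(\ref{eq:diag}). Then $w_N$ is a regular normal element of $C_R$, whose square
is $p$ up to a unit. The quotient $C_R/w_NC_R$ is the Clifford algebra of a
nondegenerate form of rank $N-1$ over $R/pR$. We claim that it is simple. This
is automatic if $N-1$ is even. If $N-1$ is odd, we need the discriminant of
the form not to be a square. Up to squares, this discriminant is a principal
minor of $B$ of size $N-1$. It is a nonzero homogeneous element of odd degree
in the graded domain $S/pS$, hence not a square in its field of fractions.
This proves the claim. So $C_R$ has a unique maximal ideal $w_NC_R$, its
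nonzero ideals are the $w_N^kC_R$, and it is a maximal order.

The passage from $C$ to $\cU$ is Chamarie's argument. Let $0\neq q\in Q$ with
$qI\subset I$, for a nonzero ideal $I$. Then $(\gr q)\gr I\subset\gr I$, so
$\gr q\in C$, and in particular $\deg q\geq0$. Subtract from $q$ an element of
$\cU$ with the same symbol. The difference again maps $I$ into itself, and it
has lower degree. By induction, $q\in\cU$. The case $Iq\subset I$ is
symmetric, and {\em ii)} follows.

For {\em iv)}, we have $\gr(\cU/T\cU)=C/tC$. This $S$-module is killed by
$\Delta$ and has projective dimension at most one. It therefore embeds in the
product of its localizations at the prime factors of $\Delta$. At such a
factor, $t$ is a unit multiple of $w_1\cdots w_N$, so the localization is the
simple ring $C_R/w_NC_R$. Hence $C/tC$ is semiprime, and so is $\cU/T\cU$.

\medskip
We now assume that {\em i)} fails. Suppose first that $\Delta=0$. By
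Proposition \ref{prop:geom} and Theorem \ref{th:jac}, the artinian ring $Q$
has infinite global dimension. Then $\cU$ is not prime, so {\em ii)} fails.
Moreover some simple factor ring of $Q$ has infinite flat dimension over $Q$,
hence over $\cU$, so {\em iii)} fails.

There remains the case where $\Delta\neq0$ has a multiple factor $p$. Let $A$,
$\m$ and $P$ be as in Proposition \ref{prop:prime}. The ideal $P$ violates
{\em iii)}. To exclude {\em iv)} and {\em ii)}, we show that each would give
$A/\m$ projective dimension at most one over $A$, which is flat over $\cU$.

If {\em iv)} holds, take $J=T\cU$. The artinian ring $A/TA$ is then semiprime,
hence semisimple. So $A/\m$ is a direct summand of $A/TA=A/AT$, whose
projective dimension is at most one.

Suppose that {\em ii)} holds. For a nonzero ideal $I$ of $\cU$, each of the
conditions $qI\subset\cU$ and $Iq\subset\cU$ is then equivalent to
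$IqI\subset I$. Let $I^*$ be the set of $q\in Q$ which satisfy them. We take
$I=P^*P$. If $q\in I^*$, then $qP^*\subset P^*$, whence $qI\subset I$ and
$q\in\cU$. Therefore
\[
  \Hom_\cU(\cU/I,\cU)=0,\qquad \Ext^1_\cU(\cU/I,\cU)=I^*/\cU=0 .
\]
By (\ref{eq:CM}), $V(\cU/I)$ contains no hypersurface, and so $AI=A$. We can
thus write $1=\sum_jq_jm_j$, with $q_j\in AP^*$ and $m_j\in P$. Since $\m=AP$
is a two-sided ideal, $\m q_j\subset APP^*\subset A$. The $q_j$ and the $m_j$
form a dual basis of the left $A$-module $\m$, which is therefore projective.
This completes the proof.
\qed

The criterion is strictly weaker than finiteness of the global dimension. For
instance, let $\g_0$ be central with basis $x,x'$, and let $y_1,y_2,y_3$
anticommute pairwise and have squares $x$, $x'$ and $x+x'$. Then
$\Delta=8xx'(x+x')$, so that $\cU$ is a maximal order. Yet $y_1+y_2+iy_3$ has
square zero, and $\Sigma=\{0\}$.

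\subsection{On $osp(1|2n)$ again}

\noindent{\bf Corollary 2:} {\em Among the classical simple Lie superalgebras
with $\g_1\neq0$, the superalgebras $osp(1|2n)$ are the only ones whose
enveloping algebra is a maximal order.}

\medskip
\proof
For $osp(1|2n)$, the matrix $B$ is the generic symmetric matrix, whose
determinant is irreducible. For the periplectic series, $\g_1$ contains an
abelian subspace of dimension greater than $N/2$, so $\Delta=0$.

In all other cases of Kac's list \cite{Ka}, there is an odd root vector
$y_\alpha$ of square zero such that $[y_\alpha,(\g_1)_{-\alpha}]$ is a line
$\CC h$ containing no coroot of $\g_0$. In the basic case one takes an
isotropic root. In the queer case one takes the odd matrix unit $E_{12}$, for
which $h=E_{11}+E_{22}$ modulo the identity. The linear forms on the Cartan
subalgebra which vanish on $h$, extended by zero on the root spaces, belong to
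$\Sigma$. They form a hyperplane containing regular elements, so their
coadjoint orbits sweep out a hypersurface in $\Sigma$. By Proposition
\ref{prop:geom}, condition {\em i)} fails.
\qed

\subsection{On the Hopf algebra}

Let $\cH=\cU\rtimes\ZZ_2$ be the Hopf algebra obtained by adjoining the parity
operator $(-1)^F$ to $\cU$. This is the bosonization considered in \cite{AB}.

\begin{theo}
Assume that $N=\dim\g_1$ is even and positive. Then $\cH$ is a maximal order
if and only if $\Delta$ is nonzero and squarefree.
\end{theo}

\proof
Give degree zero to $(-1)^F$. Then $\gr\cH$ is the Clifford algebra of the
form $B\perp\langle2\rangle$, of odd rank $N+1$. Suppose that $\Delta$ is
nonzero and squarefree. Having positive degree, it is not a square, so
$\gr\cH$ is prime. At a factor of $\Delta$, the residual nondegenerate form
has even rank $N$, so its Clifford algebra is simple. The proof of
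{\em i)}$\,\Rightarrow\,${\em ii)} then applies without change.

Conversely, let $\cH$ be a maximal order. Its localizations are
$\cH_\p=\cU_\p\rtimes\ZZ_2$. If $b+b'(-1)^F$ is a contraction of $y$, then so
is $b$. Hence Proposition \ref{prop:none} holds for $\cH_\p$. Since
$Q\rtimes\ZZ_2$ is simple artinian, Propositions \ref{prop:exists} and
\ref{prop:geom} give $\Delta\neq0$.

Intersecting the ideal $J$ of Proposition \ref{prop:ghost} with its image
under the parity automorphism, we may assume that it is $\ZZ_2$-graded. Then
$J\cH$ is a nonzero ideal of $\cH$, and $b_0J\cH\subset\cH_K$. If $\Delta$ had
a multiple factor $p$, the proof of Proposition \ref{prop:prime} would
therefore apply to $A=\cH_{(p)}$. It would give a nonzero ideal $\m$ such that
$A/\m$ has infinite flat dimension over $\cU$. But (\ref{eq:CM}) holds for
$\cH$, because $\Ext_\cH(M,\cH)\simeq\Ext_\cU(M,\cU)$. The last step in the
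proof of Theorem \ref{th:max} then shows that $\m$ is projective, a
contradiction.
\qed

The second half of this proof does not use the parity of $N$, so the condition
is always necessary. It is not sufficient for odd $N$. Indeed, for $N=1$ and
$\g_0=\CC y^2$, one gets $\cH=\CC[y]\rtimes\ZZ_2$, which is hereditary but not
maximal.

Finally, the centre of a noetherian maximal order is a Krull domain
\cite[5.1.10]{MR}. The centre of $\cH$ consists of the elements
$z+z'(-1)^F$, with $z$ and $z'$ even, $z$ central, and $z'$ invariant under
the nonstandard action. So whenever $\Delta$ is nonzero and squarefree, the
centre of $\cU(\g)$ is a Krull domain, and for even positive $N$ the same is
true of the algebra of Casimir operators and their ghosts.

\end{document}
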